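\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Complete K\"ahler--Ricci flow spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a complete polarised K\"ahler--Ricci flow spacetime of any dimension, and with no assumption on the curvature, we show that the time-slices are connected and that any two of them are biholomorphic outside proper analytic subsets. Conversely, every divisorial contraction or flip between log smooth pairs whose centre lies in the boundary is performed by a smooth complete spacetime. Hence worldlines can become extinct in every spatial dimension at least four, in contrast with Peachey's theorem for surfaces. In an arbitrary complete Ricci flow spacetime, we prove that almost every worldline extends back to the initial time.
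\end{abstract}

\maketitle

\section{Introduction}

The time-slices of a Ricci flow spacetime, in the sense of Kleiner and Lott \cite{KL}, need not be diffeomorphic to one another. If they are all complete, then every change takes place at spatial infinity. Peachey \cite{Pea} studied which changes are possible for surfaces. We take up this question in higher dimensions. Let $I=(\alpha,\beta)$ be an open interval, possibly unbounded.

\begin{defn}
A \emph{Ricci flow spacetime} over $I$ consists of a connected manifold $\M^{m+1}$, a surjective submersion $\ft:\M\to I$, a vector field $\partial_t$ with $\partial_t\ft=1$, and a metric $g$ on $\ker d\ft$ with $\mathcal L_{\partial_t}g=-2\Ric(g)$. It is \emph{complete} if every slice $\M_t=\ft^{-1}(t)$ is complete. It is a \emph{K\"ahler--Ricci flow spacetime} if $m=2n$ and $\ker d\ft$ carries a complex structure $J$, with $\mathcal L_{\partial_t}J=0$, for which every slice is K\"ahler.
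\end{defn}

The \emph{worldline} of $x\in\M$ is its maximal $\partial_t$-trajectory. It exists between an inception time $\ft_-(x)$ and an extinction time $\ft_+(x)$. For $s\le t$ in $I$, consider the closed sets of extinct and of new points
\[
\E(s,t):=\{x\in\M_s:\ft_+(x)\le t\},\qquad \N(s,t):=\{x\in\M_t:\ft_-(x)\ge s\}.
\]
Following worldlines gives a diffeomorphism, which is biholomorphic in the K\"ahler case,
\[
\Phi_{s,t}:\M_s\setminus\E(s,t)\longrightarrow\M_t\setminus\N(s,t).
\]
Peachey proved that in a complete spacetime with $m=2$, the set $\E(s,t)$ is empty and $\N(s,t)$ is scattered. Topping's contracting cusps \cite{Top} show that new points do occur. Peachey's proof rests on the fact that on a surface a lower scalar curvature bound controls the growth of lengths. In higher dimensions it controls only the volume form.

Our main theorem requires an integrality condition. Write $\omega=\frac12g(J\cdot,\cdot)$, so that $\partial_t\omega=-\Ric(\omega)$. Let $R$ be the scalar curvature and $d^c=\frac i2(\bar\partial-\partial)$. We extend spatial forms so that they annihilate $\partial_t$. For each $s\in\mathbb R$ the form
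\[
\Xi_s:=\omega+(\ft-s)\big(\Ric(\omega)+d\ft\wedge d^cR\big)
\]
is closed on $\M$. On $\M_t$ it represents $[\omega(t)]+2\pi(t-s)c_1(\M_t)$, so it plays the role of the K\"ahler class at time $s$.

\begin{defn}
A K\"ahler--Ricci flow spacetime is \emph{polarised} if, for some $s\in\mathbb R$, the periods of $\Xi_s$ on $\pi_2(\M)$ form a discrete subgroup of $\mathbb R$.
\end{defn}

This condition is purely cohomological. It holds if some $[\Xi_s]$ is a real multiple of an integral class, and it is automatic if $\pi_2(\M)$ is cyclic. In particular it holds for all complete spacetimes with $n=1$, which by \cite{Pea} are homotopy equivalent to surfaces.

\begin{thm}\label{thm:main}
Let $\M$ be a complete polarised K\"ahler--Ricci flow spacetime over $I$. Then every slice is connected, and for all $s<t$ in $I$ the sets
\[
\E(s,t)\subset\M_s,\qquad \N(s,t)\subset\M_t
\]
are proper complex analytic subsets. Moreover, $\ft_-$ and $\ft_+$ take only countably many values.
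\end{thm}

One might expect $\E(s,t)$ to be empty, as it is for surfaces. In fact complete spacetimes can carry out steps of the log minimal model program. By a \emph{log smooth pair} $(X,D)$ we mean a connected projective orbifold $X$ with a reduced divisor $D$ which contains all orbifold points and has simple normal crossings in the uniformising charts. Thus $X\setminus D$ is a manifold.

\begin{thm}\label{thm:mmp}
Let $T_0<\dots<T_q\le\infty$, with $T_0,\dots,T_{q-1}$ rational. For $1\le j\le q$, let $(X_j,D_j)$ be a log smooth pair with a $\mathbb Q$-line bundle $H_j$, such that
\[
H_j(t):=H_j+t(K_{X_j}+D_j)
\]
is ample for $t\in(T_{j-1},T_j)$, and $H_1(T_0)$ is ample. Suppose that for $1\le j<q$ there are birational morphisms $\pi_j:X_j\to Y_j$ and $\pi_j^+:X_{j+1}\to Y_j$ to a normal projective variety such that
\begin{enumerate}[label=(\roman*)]
\item $H_j(T_j)$ and $H_{j+1}(T_j)$ are the pull-backs of one ample $\mathbb Q$-line bundle on $Y_j$;
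\item $\pi_j$ and $\pi_j^+$ are isomorphisms over the complement of $B_j:=\pi_j(D_j)$, and $\pi_j^+(D_{j+1})\subset B_j$.
\end{enumerate}
Then there is a complete polarised K\"ahler--Ricci flow spacetime over $(T_0,T_q)$ with
\[
\M_t=X_j\setminus D_j\quad(T_{j-1}<t<T_j),\qquad \M_{T_j}=Y_j\setminus B_j,
\]
whose worldlines are given by the natural identifications.
\end{thm}

In particular, the theorem applies to any $(K_X+D)$-negative divisorial contraction or flip between log smooth pairs for which the exceptional locus is mapped into the image of $D$. The exceptional locus escapes along the cusp in finite time, and the flow remains smooth and complete throughout.

\begin{eg}\label{eg:ext}
Fix positive integers $a,b,\mu$ with $a\mu>b$. Let $(\CC^*)^2$ act on $\CC\times\CC^a\times\CC^b\times\CC$, the coordinates $x,y,z,w$ having weights $(1,0)$, $(\mu,0)$, $(-1,1)$, $(0,1)$. Let $X_1$ and $X_2$ be the toric orbifolds obtained as the quotients of
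\[
\{(x,y)\ne0,\ (z,w)\ne0\}\qquad\text{and}\qquad\{z\ne0,\ (x,y,w)\ne0\},
\]
with $D_j=\{x=0\}$. The action is free on both sets where $x\neq0$. The bundle $K_{X_j}+D_j$ has weight $(b-a\mu,-b-1)$. If $H_j$ has weight $(0,1)$, then $H_1(t)$ is ample for small $t<0$ and $H_2(t)$ for small $t>0$. Let $Y_1$ be the GIT quotient at the weight $(0,1)$. The maps $X_j\to Y_1$ contract $\{z=0\}\subset X_1$ and $\{x=y=0\}\subset X_2$ to a point of $B_1$, and are isomorphisms elsewhere. This is a divisorial contraction if $b=1$ and a flip if $b\ge2$. Theorem~\ref{thm:mmp} gives a complete spacetime with
\[
\M_t=\CC^a\times\PP^b\quad(t<0),\qquad \M_t=\CC^a\times(\PP^b\setminus\{\mathrm{pt}\})\quad(t\ge0).
\]
For $a=b=1$ the slices change from $\mathbb R^2\times S^2$ to $\mathbb R^4$, and a plane of worldlines becomes extinct.
\end{eg}

Taking products with Euclidean space, we obtain the following.

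\begin{cor}
For every $m\ge4$ there is a complete $(m+1)$-dimensional Ricci flow spacetime in which some worldlines become extinct before the terminal time.
\end{cor}

\begin{eg}
Let $Z$ be a proper closed complex submanifold of a projective manifold $Y$. Take $X_1$ to be the blow-up along $Z$, $D_1$ the preimage of $Z$, and $(X_2,D_2)=(Y,\emptyset)$. The slices then change from $Y\setminus Z$ to $Y$. Thus new points occur in every positive complex codimension.
\end{eg}

For new points, part of the conclusion of Theorem~\ref{thm:main} requires no hypothesis beyond completeness.

\begin{thm}\label{thm:null}
In a complete Ricci flow spacetime of any dimension, $\N(s,t)$ has measure zero for all $s<t$ in $I$. In a complete K\"ahler--Ricci flow spacetime, polarised or not, it is locally pluripolar.
\end{thm}

We do not know whether the polarisation can be removed from Theorem~\ref{thm:main}, nor whether extinction can occur when $m=3$.

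On a compact K\"ahler manifold, Collins and Tosatti \cite{CT} proved that finite-time singularities form along analytic sets. Theorem~\ref{thm:main} is a counterpart for which no compactification or background metric is available. Theorem~\ref{thm:null} is related to the volume argument by which Kleiner and Lott \cite{KL} control bad worldlines in dimension three.

Weak solutions through contractions and flips were constructed by Song and Tian \cite{ST}, and in the log canonical setting by Chau, Ge, Li and Shen \cite{CGLS}. For metric descriptions in the compact case, where the surgery is a singularity at finite distance, see \cite{SoW,SY}. Complete flows with cusps along $D$ were constructed up to the first singular time by Lott and Zhang \cite{LZ}; see \cite{CLS} for rougher initial data and \cite{DGL} for cusps arising from divisorial singularities. Theorem~\ref{thm:mmp} provides completeness at and beyond the singular time.

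\subsection{Outline of the proofs}
Our substitute for a length distortion estimate is the heat flow $\rho$ of the distance function. A variant of an estimate of Bamler and Zhang \cite{BZ} bounds $|\partial_t\rho|$ essentially by $\sqrt R$. It follows that $R$ is not integrable along a new worldline. This gives Theorem~\ref{thm:null}, with the help of a Legendre transform in time in the K\"ahler case.

For Theorem~\ref{thm:main} we transport $L^2$ holomorphic sections along worldlines. The logarithm of the norm of such a section grows like $\int R\,dt$, but is at most $C(1+\rho^2)$. Together with the bound on $\partial_t\rho$, this prevents inception and extinction away from the zeros of the section. We conclude that $\N(s,t)$ and $\E(s,t)$ are base loci. Transporting a section backwards requires $\E(s,t)$ to be small already, and we resolve this by a continuity argument in time.

For Theorem~\ref{thm:mmp}, the same heat equation estimates bound the K\"ahler potential from below in terms of the distance. At a singular time the potential is plurisubharmonic and equals $-\infty$ on $D$. It is therefore $-\infty$ on every contracted fibre meeting $D$, and such fibres lie at infinite distance.

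\section{The Heat Equation on a Spacetime}\label{sec:heat}

In this section $\M^{m+1}$ is a complete Ricci flow spacetime with connected slices. Fix $[a,b]\subset I$, and write $\M_{[a,b]}=\ft^{-1}([a,b])$ and $\square=\partial_t-\Delta$.

Since the slices are connected, we may join worldline segments to obtain a smooth path $\eta:[a,b]\to\M$ with $\ft(\eta(t))=t$. Set $r(x)=d_{g(t)}(\eta(t),x)$ for $x\in\M_t$. A closed ball in a slice is compact, so its worldlines exist at nearby times and carry nearly the same metric. Hence $r$ is locally Lipschitz and proper on $\M_{[a,b]}$. In particular, $r\to\infty$ along a worldline which approaches its inception or extinction time within $\M_{[a,b]}$.

The curvature is bounded on $\{r\le1\}$. So by \cite[Lemma 8.3]{Per} we have $\square r\ge-C$ on $\{r\ge1\}$, in the barrier sense and hence in the sense of distributions; compare \cite[Section 2]{Pea}. Composing $r/D$ with a standard cut-off gives, for $D\ge1$, compactly supported functions $0\le\zeta\le1$ with
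\begin{equation}\label{eq:cut}
\zeta=1\ \text{ on }\{r\le D\},\qquad |\nabla\zeta|^2\le C\zeta/D^2,\qquad \square\zeta\le C/D.
\end{equation}

\begin{lem}\label{lem:mp}
Let $Q$ be continuous on $\M_{[a,b]}$ and smooth on $\{Q>0,\ t>a\}$.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ is bounded above, $Q\le0$ on $\M_a$, and $\square Q\le0$ where $Q>0$, then $Q\le0$.
\item If $\square Q\le-cQ^2$ where $Q>0$, for some $c>0$, then $Q\le\frac1{c(t-a)}$ and $Q\le\sup_{\M_a}Q_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a positive maximum of $\zeta Q-\eps(t-a)$ we have $0\le CD^{-1}\sup Q-\eps$, which is false for large $D$.

(ii) At a positive maximum of $(t-a)\zeta Q$ we have $0\le\zeta Q+(t-a)(CQ/D-c\zeta Q^2)$, so the maximum is at most $(1+C(b-a)/D)/c$. Similarly, a positive maximum of $\zeta Q$ attained at $t>a$ is at most $C/(cD)$. Let $D\to\infty$.
\end{proof}

Applying (ii) to $-R$ gives Chen's estimate $R\ge-\frac m{2(t-a)}$ \cite{Chen,Pea}. Using it on a larger interval, we fix $R_0\ge0$ such that
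\[
S:=R+R_0\ge0\quad\text{on }\M_{[a,b]}.
\]

\begin{lem}\label{lem:P}
Every bounded continuous function $f$ on $\M_a$ is the initial value of a unique bounded solution $Pf$ of $\square u=0$ on $\M_{[a,b]}$. The operator $P$ is linear and order-preserving, and for $f\ge0$
\begin{equation}\label{eq:mass}
\sup_t\int_{\M_t}Pf\,dV+\int_a^b\!\!\int_{\M_t}S\,Pf\,dV\,dt\le C\int_{\M_a}f\,dV.
\end{equation}
\end{lem}

\begin{proof}
Assume $0\le f\le1$. Given $D$, divide $[a,b]$ into finitely many intervals over each of which $\{r\le D\}$ lies in a cylinder of worldlines with smooth compact base. Solve the Dirichlet problem on these cylinders in succession, restricting and extending by zero at each step. The result $u_D$ takes values in $[0,1]$ and solves the equation on $\{r<D\}$. Its integral does not increase at the dividing times, and between them $\frac d{dt}\int u_D\le R_0\int u_D-\int Su_D$. Local parabolic estimates give a limit as $D\to\infty$. The remaining assertions follow from Lemma~\ref{lem:mp}(i).
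\end{proof}

For continuous $f\ge0$ we set $Pf=\lim_{j\to\infty}P\min(f,j)$. If $f$ is integrable, then $Pf$ is finite for $t>a$, by \eqref{eq:mass} and the local mean value inequality.

If $\square u=0$ and $|u|\le1$, then $Q=(7+u^2)|\nabla u|^2$ satisfies
\[
\square Q=-2|\nabla u|^4-2(7+u^2)|\nabla^2u|^2-8u\,\nabla^2u(\nabla u,\nabla u)\le-|\nabla u|^4\le-Q^2/64.
\]
By Lemma~\ref{lem:mp}(ii), a bounded solution therefore has bounded gradient away from $t=a$. This holds up to $t=a$ if the initial value is smooth with bounded gradient.

The next lemma contains Zhang's estimate \cite{Zh} and a form of Wang's Harnack inequality \cite{Wang}.

\begin{lem}\label{lem:harnack}
Let $x,p\in\M_t$ with $t>a$, and put $d=d_{g(t)}(p,x)$. If $\square u=0$ and $0\le u\le1$, then
\begin{equation}\label{eq:zhang}
u(x)\le u(p)^{1/2}\exp\Big(\frac{d^2}{4(t-a)}\Big).
\end{equation}
For continuous $f\ge0$ on $\M_a$,
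\begin{equation}\label{eq:harnack}
Pf(x)\le\log P(e^f)(p)+\frac{d^2}{2(t-a)}+4.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\inf u>0$. For $a'>a$, the function $(t-a')|\nabla u|^2/u+u\log u$ is a bounded subsolution on $\M_{[a',b]}$, and so is non-positive. Thus $|\nabla\sqrt{\log(1/u)}|\le\frac12(t-a)^{-1/2}$, which gives \eqref{eq:zhang}.

Write $f=\sum_{j\ge0}f_j$, where $f_j=\min(1,(f-j)_+)\le e^{f-j}$, and let $A+4$ be the right-hand side of \eqref{eq:harnack}. By \eqref{eq:zhang}, $Pf_j(x)\le\min(1,e^{(A-j)/2})$. Now sum over $j$.
\end{proof}

We next construct the function which replaces the distance along worldlines. The estimate of its time derivative is adapted from \cite[Lemma 3.1]{BZ}.

\begin{lem}\label{lem:rho}
There is a continuous function $\rho\ge0$ on $\M_{[a,b]}$, smooth for $t>a$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\square\rho=0$, $|\nabla\rho|\le1$, and $\rho\ge r/2$ on $\M_a$. In particular $\square(\rho^2+2t)\ge0$.
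\item Along any worldline segment over $[t_1,t_2]\subset[a,b]$,
\begin{equation}\label{eq:rho}
|\rho(t_2)-\rho(t_1)|\le2\Big((t_2-t_1)\int_{t_1}^{t_2}S\,dt\Big)^{1/2}+4\sqrt{m(b-a)}.
\end{equation}
\item If $\ft(x_l)\to a$ and $r(x_l)\to\infty$, then $\rho(x_l)\to\infty$.
\end{enumerate}
We say that $\rho$ is based at time $a$.
\end{lem}

\begin{proof}
Choose a smooth function $\rho_0\ge r/2$ on $\M_a$ with $|\nabla\rho_0|\le1$. Choose smooth truncations $0\le f_j\uparrow\rho_0$ with $|\nabla f_j|\le1$, equal to constants $c_j\to\infty$ outside compact sets. By Lemma~\ref{lem:mp}(i), $u=Pf_j$ satisfies $|\nabla u|\le1$. For $\eps>0$ let
\[
Q=\pm\Delta u+\eps^{-1}(|\nabla u|^2-1)-\eps S\le|\Delta u|.
\]
Where $Q>0$ we have
\[
\square Q=\pm2\langle\Ric,\nabla^2u\rangle-2\eps^{-1}|\nabla^2u|^2-2\eps|\Ric|^2\le-\eps^{-1}|\nabla^2u|^2\le-\frac{Q^2}{m\eps}.
\]
So $|\partial_tu|\le\eps^{-1}+\eps(S+\frac m{t-a})$ for every $\eps>0$, that is,
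\[
|\partial_tu|\le2\Big(S+\frac m{t-a}\Big)^{1/2}.
\]
Integrating along $\eta$ and then within slices, we see that the functions $Pf_j$ are locally uniformly bounded and equicontinuous. Their increasing limit $\rho$ satisfies (i) and (ii).

For (iii), fix $j$ and a compact domain $K\subset\M_a$ whose interior contains $\{f_j\ne c_j\}$. For a short time the cylinder over $K$ exists and $Pf_j\ge c_j-1$ on its lateral boundary. Apply Lemma~\ref{lem:mp}(i) to the function equal to $(c_j-1-Pf_j)_+$ outside the cylinder and to zero inside. This gives $\rho\ge c_j-1$ outside the cylinder for this short time.
\end{proof}

\begin{cor}\label{cor:birth}
If a worldline has inception time $\tau>\alpha$, then $\int_\tau^tR\,dt=+\infty$ along it.
\end{cor}

\begin{proof}
Take $\rho$ based at $\tau$, and combine (ii) and (iii).
\end{proof}

\begin{lem}\label{lem:absorb}
Consider a worldline segment in $\M_{[a,b]}$ running, forwards or backwards, from a time $t_0$. Suppose that $\rho(t_0)\le A$ and that
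\[
\Big|\int_{t_0}^tS\Big|\le A\big(1+\rho(t)^2\big)
\]
at all of its times $t$. Then $\rho$ and $|\int_{t_0}^tS|$ are bounded along it in terms of $A$, $m$ and $b-a$.
\end{lem}

\begin{proof}
If $t'$ lies between $t_0$ and $t$, and $|t-t'|\le1/(16A)$, then \eqref{eq:rho} gives $\rho(t)\le\rho(t')+\frac12(1+\rho(t))+C$. So $\rho(t)\le2\rho(t')+C$. Iterate this a bounded number of times.
\end{proof}

Finally, we turn integral bounds on subsolutions into pointwise bounds.

\begin{lem}\label{lem:L2}
Let $f:\M_{[a,b]}\to[-\infty,\infty)$ be continuous, with $f_+\in L^2(\M_{[a,b]})$, and suppose that $f$ is smooth with $\square f\le0$ where $f>0$. Let $h\ge0$ be continuous, and smooth with $\square h\ge0$ for $t>a$. Then
\[
\int_{\M_t}(f-h)_+^2\,dV\le e^{R_0(t-a)}\int_{\M_a}(f-h)_+^2\,dV.
\]
In particular $f\le P(f_+|_{\M_a})$ if $f_+\in L^2(\M_a)$.
\end{lem}

\begin{proof}
The function $z=(f-h)_+$ satisfies $\square z^2\le-2|\nabla z|^2$. By \eqref{eq:cut}, $\square(\zeta^2z^2)\le Cz^2/D$, and so
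\[
\frac d{dt}\int\zeta^2z^2\,dV\le R_0\int\zeta^2z^2\,dV+\frac CD\int f_+^2\,dV.
\]
Integrate in time and let $D\to\infty$. For the last statement take $h=P\min(f_+,j)$ and let $j\to\infty$.
\end{proof}

\begin{prop}\label{prop:growth}
Let $w\ge0$ be continuous and integrable on $\M_{[a,b]}$, and smooth with $\square\log w\le C_0$ where $w>0$. Let $\rho$ be based at a time $a_1\in(a,b)$. Then
\[
\log w\le C(1+\rho^2)\quad\text{on }\M_{[a_1,b]}.
\]
\end{prop}

\begin{proof}
Let $f=\log w-C_0t$, so that $f_+^2\le Cw$ and $e^{f_+}\le1+Cw$. Increasing $a$ slightly, we may assume that $w$ is integrable on $\M_a$. Then $P(e^{f_+})$ is finite at $\eta(a_1)$. Lemma~\ref{lem:L2} and \eqref{eq:harnack} give $f\le C(1+r^2)$ on $\M_{a_1}$. Now apply Lemma~\ref{lem:L2} on $[a_1,b]$ with $h=4C(1+\rho^2+2(t-a_1))$.
\end{proof}

\section{Worldlines and Inception}\label{sec:inception}

We first prove Theorem~\ref{thm:null} for spacetimes with connected slices.

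\begin{prop}\label{prop:null}
If $\M$ is complete with connected slices, then $\N(s,t)$ has measure zero. In particular, $\M_s\setminus\E(s,t)$ is non-empty.
\end{prop}

\begin{proof}
Fix $a<a_1<b$ in $I$, and let $\rho$ be based at $a_1$. Let $u=Pf$, where $0\le f\le1$ is a non-zero continuous function of compact support on $\M_a$. The strong maximum principle gives $u(\eta(a_1))>0$, so by \eqref{eq:zhang} we have $u\ge e^{-A(1+\rho^2)}$ on $\M_{a_1}$, for some $A>0$. Lemma~\ref{lem:mp}(i) then yields
\[
u\ge\exp\big(-A(1+\rho^2+2(t-a_1))\big)\quad\text{on }\M_{[a_1,b]}.
\]

Suppose $a_1\le s<t\le b$ and $t-s\le1/(8A)$. Along the worldline of $x\in\N(s,t)$, put $V(t')=\int_{t'}^tS$. By \eqref{eq:rho}, $A\rho(t')^2\le C(x)+V(t')$, and hence $u(t')\ge c(x)e^{-V(t')}$ with $c(x)>0$. On the other hand, the volume forms satisfy $dV_{g(t')}\ge ce^{V(t')}dV_{g(t)}$. Therefore \eqref{eq:mass} gives
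\[
\int_{\N(s,t)}c(x)\Big(\int_{\ft_-(x)}^tS\,dt'\Big)dV_{g(t)}(x)<\infty.
\]
The inner integral is infinite for every $x$, by Corollary~\ref{cor:birth}. So $\N(s,t)$ has measure zero. Longer intervals are dealt with by subdivision.
\end{proof}

Now suppose that $\M$ is K\"ahler. With our normalisation, $\Delta=\tr_\omega\ddb$ and $R=\tr_\omega\Ric(\omega)$. Let $U$ be a small holomorphic coordinate ball in some slice, and use its coordinates along the worldlines through $U$. Starting from a K\"ahler potential on $U$ and integrating in time, we obtain a smooth function $\varphi$ on the union of these worldlines such that
\begin{equation}\label{eq:pot}
\omega=\ddb\varphi,\qquad\dot\varphi=\log\det(\varphi_{j\bar k}),\qquad\ddot\varphi=\Delta\dot\varphi=-R.
\end{equation}
We call $\varphi$ a \emph{local potential}. It is concave in time up to a quadratic term, which suggests taking a Legendre transform (cf.\ \cite{Kis}).

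\begin{prop}\label{prop:pp}
If $\M$ is a complete K\"ahler--Ricci flow spacetime with connected slices, then $\N(s,b)$ is locally pluripolar for all $s<b$ in $I$.
\end{prop}

\begin{proof}
Fix $a\in(\alpha,s)$ and a local potential $\varphi$ over a ball $U\subset\M_b$. The function $\tilde\varphi=\varphi-R_0t^2/2$ is concave in $t$ on $\M_{[a,b]}$. For $\lambda\in\mathbb N$ and $x\in U$, set
\[
u_\lambda(x):=\sup\{\lambda^{-1}\tilde\varphi(x,t)-t\ :\ t\in[a,b],\ t>\ft_-(x)\}.
\]
If $\ft_-(x)<a$, then near $x$ the supremum is over $[a,b]$. Otherwise, Corollary~\ref{cor:birth} provides $t'\in(\ft_-(x),b)$ with $\partial_t\tilde\varphi(\cdot,t')>\lambda$ near $x$. By concavity, the supremum near $x$ may then be taken over $[t',b]$. In both cases $u_\lambda$ is locally the supremum of a compact family of smooth plurisubharmonic functions, and so is plurisubharmonic.

By concavity, $\tilde\varphi$ is bounded above over compact subsets of $U$. So the $u_\lambda$ are locally uniformly bounded above, and converge pointwise to $u=-\max(a,\ft_-)$. By the theorem of Bedford and Taylor on negligible sets \cite{BT}, such a limit equals its upper semicontinuous regularisation $u^*$ outside a pluripolar set. Proposition~\ref{prop:null} shows that $u=-a$ on a dense set, so $u^*\equiv-a$. Thus $\{\ft_->a\}$ is pluripolar in $U$.
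\end{proof}

To remove the assumption on the slices, we call an open set $\mathcal B\subset\M$ a \emph{branch} if $\ft(\mathcal B)$ is an interval and each slice of $\mathcal B$ is a connected component of the corresponding slice of $\M$. A branch is itself a complete spacetime with connected slices. The components met by any one worldline form a branch, so branches cover $\M$. Two branches which share a slice agree at nearby times, and so can be concatenated there.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Suppose two branches share a slice. By Proposition~\ref{prop:null}, for any earlier time at which both are defined, almost every worldline through this slice reaches that time within both branches. Hence the branches agree at all such times.

Let $\mathfrak h(x)$ be the infimum of the times reached by branches through $x$; this is the hindsight function of \cite{Pea}. By the previous paragraph and concatenation, $\mathfrak h$ is constant on every branch, and hence on $\M$. Since $\mathfrak h\le\ft$, we have $\mathfrak h\equiv\alpha$. So every component of $\M_t$ lies in a branch which reaches time $s$. Apply Propositions~\ref{prop:null} and~\ref{prop:pp} to this branch.
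\end{proof}

\section{Holomorphic Sections}\label{sec:sections}

Worldlines and completeness lift to covering spaces, so it suffices to prove Theorem~\ref{thm:main} when $\M$ is simply connected. After a time translation and a parabolic rescaling, we may then assume that all periods of $\Xi_0$ lie in $2\pi\mathbb Z$.

Cover $\M$ by small cylinders with local potentials $\varphi_j$, and put $\phi_j=\varphi_j-t\dot\varphi_j$. By \eqref{eq:pot}, $\partial_t\phi_j=tR$ and $\Xi_0=d(d^c\phi_j)$, where $d$ is the exterior derivative on $\M$. As the periods are integral, there is an $\mathbb R/2\pi\mathbb Z$-valued cocycle $\vartheta_{jl}$ with $d\vartheta_{jl}=d^c(\phi_j-\phi_l)$. The functions $\exp(\frac12(\phi_j-\phi_l)+i\vartheta_{jl})$ are holomorphic on slices and annihilated by $\partial_t$. They define a line bundle $L$ on $\M$ with Hermitian metric $e^{-\phi_j}$, whose sections can be transported along worldlines. The same holds for the canonical bundle $K$ of the slices, with metric $e^{-\dot\varphi_j}$.

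Until the final proof of Section~\ref{sec:ext} we restrict these bundles to a branch, and so assume that the slices are connected.

\begin{defn}
For $k\in\mathbb N$ and $T\in I\cap\frac1k\mathbb Z$, let $\mathcal H(k,T)$ be the space of square-integrable holomorphic sections of $L^k\otimes K^{kT+1}$ over $\M_T$.
\end{defn}

On compact manifolds, these spaces occur in the approximation of the flow by iterated Bergman kernels \cite{Ber}.

\begin{lem}\label{lem:peak}
For each compact set $F\subset\M$ there is $k_0$ such that, if $k\ge k_0$ and $x\in F\cap\M_T$ with $kT\in\mathbb Z$, then sections in $\mathcal H(k,T)$ realise every $1$-jet at $x$.
\end{lem}

\begin{proof}
On $\M_T$ the bundle $L^k\otimes K^{kT}$ has curvature $k\omega$. Take coordinates $z$ centred at $x$ and a cut-off $\chi$, of uniform size for $x\in F$. After adding the weight $(n+1)\chi\log|z|^2$, the curvature is still at least $\omega$ if $k\ge k_0$. On a complete K\"ahler manifold, every $\bar\partial$-closed $L^2$ form of type $(n,1)$ with values in such a bundle has an $L^2$ primitive \cite{Dem}. Apply this to $\bar\partial$ of a cut-off local section. The primitive vanishes to second order at $x$, and we subtract it.
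\end{proof}

Let $\sigma\in\mathcal H(k,T)$, and transport it along worldlines. Writing $T^+:=T+\frac1k$, we have locally
\[
|\sigma|^2=|f(z)|^2\exp\big(-k(\varphi+(T^+-t)\dot\varphi)\big),
\]
with $f$ holomorphic. Where $\sigma\neq0$, \eqref{eq:pot} gives
\begin{equation}\label{eq:sigma}
\square\log|\sigma|^2=kn,\qquad\partial_t\log|\sigma|^2=k(T^+-t)R.
\end{equation}

We say that a subset of a slice is \emph{polar} if in coordinate charts it is polar in $\mathbb R^{2n}$, or equivalently has zero $W^{1,2}$-capacity. Pluripolar sets are polar, as are countable unions of polar sets. A closed polar set is removable for subharmonic functions which are bounded above. It is also removable for $L^2$ holomorphic functions, as one sees by using cut-offs of small Dirichlet energy.

\begin{lem}\label{lem:extend}
Let $\sigma\in\mathcal H(k,T)$ and $T\in[a,b]\subset I$. Suppose that $\E(t,T)$ is polar for all $t\in[a,T)$. Then $\sigma$ extends uniquely to a smooth section over $\M_{[a,b]}$ which is holomorphic on slices and constant along worldlines. Its $L^2$-norms on the slices are uniformly bounded.
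\end{lem}

Note that the hypothesis is empty if $a=T$.

\begin{proof}
By \eqref{eq:sigma}, $\partial_t\log(|\sigma|^2dV)=k(T-t)R$. So along a worldline through $\M_T$, in either direction,
\[
|\sigma|^2dV_{g(t)}\le e^{kR_0(t-T)^2/2}\,|\sigma|^2dV_{g(T)}.
\]
On $\M_t$ the transported section is defined outside the closed set $\E(t,T)$ or $\N(T,t)$. This set is polar, by hypothesis or by Proposition~\ref{prop:pp}, so the section extends across it. In a small cylinder the extensions at different times agree on a dense set, and hence everywhere.
\end{proof}

\begin{prop}\label{prop:key}
In the situation of Lemma~\ref{lem:extend}, let $\rho$ be based at $a_1\in(a,b)$. Let $t_0,t_1\in[a_1,b]$ satisfy
\[
t_0<t_1<T^+\qquad\text{or}\qquad T^+<t_1<t_0.
\]
If $\sigma$ has no zeros on a compact set $F\subset\M_{t_0}$, then $\rho$ and $|\int_{t_0}^tS|$ are uniformly bounded along the worldlines through $F$, at all times $t$ between $t_0$ and $t_1$ at which they exist.
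\end{prop}

\begin{proof}
By \eqref{eq:sigma} and Proposition~\ref{prop:growth}, along these worldlines
\[
k\,|T^+-t_1|\,\Big|\int_{t_0}^tS\Big|-C\le\log|\sigma|^2(t)\le C\big(1+\rho(t)^2\big).
\]
Now apply Lemma~\ref{lem:absorb}.
\end{proof}

\begin{cor}\label{cor:N}
For $s<b$ in $I$, the set $\N(s,b)$ is the common zero set in $\M_b$ of all sections in the spaces $\mathcal H(k,T)$ with $T^+<s$. In particular, it is a proper analytic subset.
\end{cor}

\begin{proof}
Suppose such a section is non-zero at $x\in\N(s,b)$. Proposition~\ref{prop:key}, with $a=T$, $a_1=t_1=s$ and $t_0=b$, gives $\int_{\ft_-(x)}^bS<\infty$. This contradicts Corollary~\ref{cor:birth}. Conversely, if $\ft_-(x)<s$, choose a rational $T\in(\ft_-(x),s)$ and apply Lemma~\ref{lem:peak} on the worldline of $x$, with $k$ large and divisible. Finally, any intersection of analytic sets is analytic, and $\N(s,b)\ne\M_b$ by Proposition~\ref{prop:null}.
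\end{proof}

\section{Extinction}\label{sec:ext}

The proof of Corollary~\ref{cor:birth} does not apply to extinction, since the heat equation cannot be run backwards. We therefore control the full metric along worldlines.

\begin{prop}\label{prop:vanish}
In the situation of Lemma~\ref{lem:extend}, suppose $a<t_0<t_1\le b$ and $t_1<T^+$. Then $\sigma$ vanishes on $\E(t_0,t_1)$.
\end{prop}

\begin{proof}
Write $\E=\E(t_0,t_1)$, and let $\rho$ be based at $t_0$. Fix $x\in\M_{t_0}$ with $\sigma(x)\ne0$.

\begin{claim}
There is a coordinate ball $U$ about $x$ such that $g(t)$ is uniformly equivalent to the Euclidean metric along the worldlines through $U$, at all times $t\in[t_0,t_1]$ at which they exist.
\end{claim}

\begin{proof}[Proof of Claim]
Choose a rational $T_0\in(\ft_-(x),t_0)$. By Lemmas~\ref{lem:peak} and~\ref{lem:extend} there are $l$ and sections $\sigma_0,\dots,\sigma_n\in\mathcal H(l,T_0)$, extended over $\M_{[T_0,b]}$, such that $\sigma_0(x)\ne0$ and the functions $z_j=\sigma_j/\sigma_0$ are coordinates at $x$. Let $\nabla$ also denote the Chern connection. Then $\square|\sigma_j|^2=ln|\sigma_j|^2-|\nabla\sigma_j|^2$, and so
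\[
\square(\zeta^2|\sigma_j|^2)\le C|\sigma_j|^2-\tfrac12\zeta^2|\nabla\sigma_j|^2.
\]
Integrating, we find that $\nabla\sigma_j\in L^2(\M_{[T_0,b]})$. Hence the bundle-valued holomorphic $1$-forms
\[
W_j:=\sigma_0\nabla\sigma_j-\sigma_j\nabla\sigma_0=\sigma_0^2\,dz_j
\]
are integrable on $\M_{[T_0,b]}$. By the Bochner formula, a time-independent holomorphic $1$-form $\xi$ satisfies $\square\log|\xi|^2\le0$ under the flow. Thus $\square\log|W_j|\le ln$, and Proposition~\ref{prop:growth} gives $\log|W_j|\le C(1+\rho^2)$.

Let $U$ be a small ball in the coordinates $z$, with $\sigma$ and $\sigma_0$ non-zero on $\overline U$. Proposition~\ref{prop:key}, applied to $\sigma$, bounds $\rho$ and $\int_{t_0}^tS$ along the worldlines in question. So $|W_j|\le C$ there, and $|\sigma_0|\ge c$ by \eqref{eq:sigma}. Therefore $|dz_j|_{g(t)}\le C$, which bounds $g(t)$ from below. Since $R\ge-R_0$ bounds its determinant from above, the Claim follows.
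\end{proof}

Suppose that $U$ meets both $\E$ and its complement. Then there is a straight segment in $U$ from a point $y_0\notin\E$ to a point $y_1\in\E$, which meets $\E$ only at $y_1$. For $t_0\le t<\ft_+(y_1)$ the whole segment exists at time $t$, and by the Claim it has bounded length. So $r$ stays bounded along the worldline of $y_1$ up to its extinction time, which is impossible.

Hence $\E\cap\{\sigma\ne0\}$ is open and closed in the connected dense set $\{\sigma\ne0\}\subset\M_{t_0}$. It is not all of this set, since $\E$ is closed and $\E\ne\M_{t_0}$ by Proposition~\ref{prop:null}. So it is empty.
\end{proof}

To use this for arbitrary $T$, we must verify the hypothesis of Lemma~\ref{lem:extend}. The next lemma is a capacity version of the argument in \cite[Section 3]{Pea}, which plays completeness against locally finite area.

\begin{lem}\label{lem:closed}
Let $s<T$ in $I$. If $\E(s,t)$ is polar for all $t\in(s,T)$, then $\E(s,T)$ is polar.
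\end{lem}

\begin{proof}
Write $\E=\E(s,T)=\E'\sqcup\E''$, where $\E'=\{\ft_+<T\}$ is polar and $\E''=\{\ft_+=T\}$. Let $U\subset\M_s$ be a small coordinate ball which meets $\M_s\setminus\E$. We show that $\E\cap U$ is polar. It then follows that the closure of the non-empty set $\M_s\setminus\E$ is open, so that such balls cover $\M_s$.

Let $\varphi$ be a local potential over a slightly larger ball. We have $\dot\varphi\le C$ for $t\in[s,T]$. For $t<T$, the function $\varphi(\cdot,t)-Ct$ is bounded above, so it extends subharmonically across $\E(s,t)$. As $t\uparrow T$ these extensions decrease to a function which is finite off $\E$, and hence is subharmonic. Its Riesz measure is finite on $U$, so the Euclidean trace of $g(T)$ is integrable on $U\setminus\E$. Thus $f=r\circ\Phi_{s,T}$ has finite Euclidean Dirichlet energy on $U\setminus\E$.

We have $f(y_j)\to\infty$ whenever $y_j\to y\in\E''$. Otherwise, a subsequence of $\Phi_{s,T}(y_j)$ would converge to some $y'\in\M_T$. Flowing back for a short time would show that $y'$ lies on the worldline of $y$, contrary to $\ft_+(y)=T$.

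Define $f_D=\min(f/D,1)$ on $U\setminus\E$, and $f_D=1$ on $U\cap\E$. Then $f_D=1$ near $\E''$, and $f_D$ is locally Lipschitz outside a relatively closed subset of $\E'$. This subset has zero $(2n-1)$-dimensional measure, so $f_D\in W^{1,2}(U)$ with energy $O(D^{-2})$. As $D\to\infty$, $f_D\to0$ on the non-empty open set $U\setminus\E$. By the Poincar\'e inequality, $f_D\to0$ in $W^{1,2}(U)$. Hence $\E''\cap U$ has zero capacity.
\end{proof}

\begin{prop}\label{prop:E}
For all $s<t$ in $I$, the set $\E(s,t)$ is a proper analytic subset of $\M_s$.
\end{prop}

\begin{proof}
We first show that these sets are polar. Fix $s$, let $\tau=\sup\{t\ge s:\E(s,t)\text{ is polar}\}$, and suppose $\tau<\beta$. Then $\E(s,\tau)$ is polar by Lemma~\ref{lem:closed}.

Fix a worldline through $\M_\tau$. For $k$ large, choose $T\in\frac1k\mathbb Z$ with $T\le\tau<T^+$. The worldline exists on $[T,T^+]$, and by Lemma~\ref{lem:peak} some $\sigma\in\mathcal H(k,T)$ does not vanish on it. Fix $t_1\in(\tau,T^+)$. For every $t_0\in(\tau,t_1)$, Proposition~\ref{prop:vanish} with $a=T$ shows that $\E(t_0,t_1)$ lies in the zero set of $\sigma$, and so is polar. Each point of $\M_\tau$ has a neighbourhood which survives until some such $t_0$. Thus $\E(\tau,t_1)$ is polar, and so is
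\[
\E(s,t_1)=\E(s,\tau)\cup\Phi_{s,\tau}^{-1}\big(\E(\tau,t_1)\big).
\]
This contradicts the definition of $\tau$.

Lemma~\ref{lem:extend} now applies to every section on every interval. By Proposition~\ref{prop:vanish}, all sections in the spaces $\mathcal H(k,T)$ with $T>t$ vanish on $\E(s,t)$. If instead $x\in\M_s$ has $\ft_+(x)>t$, then Lemma~\ref{lem:peak}, at a rational time $T\in(t,\ft_+(x))$, gives one which does not vanish at $x$. So $\E(s,t)$ is their common zero set, and is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to the whole simply connected spacetime. Corollary~\ref{cor:N} and Proposition~\ref{prop:E} hold on every branch. In particular, if two branches share a slice, then almost every worldline through it reaches any later common time within both. So the branches agree at all later common times, as well as at all earlier ones.

Recall that branches through any point reach times arbitrarily close to $\alpha$. Call two points equivalent if the branches through them agree at all sufficiently early times. The equivalence classes are unions of branches, hence open, so there is only one class. By the previous paragraph, any two points of $\M_t$ therefore lie in the same component. Thus $\M$ is itself a branch, and $\E(s,t)$ and $\N(s,t)$ are proper analytic subsets.

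Finally, let $F\subset\M_s$ be compact. A decreasing sequence of analytic sets is eventually constant on $F$. Applying this to the sets $\E(s,t_j)$, we see that $\ft_+(F)$ contains no strictly decreasing sequence $t_j$. It is therefore well-ordered, and so countable. In the same way $\ft_-(F)$ contains no strictly increasing sequence, and is countable. Countably many such sets $F$ suffice to meet every worldline.
\end{proof}

\section{Contractions and Flips}

Let $(X,D)$ be a log smooth pair of dimension $n$ and $M=X\setminus D$. Smoothness on $X$ is meant in the orbifold sense. Choose defining sections $s_j$ of the components of $D$, with $|s_j|<1$, and for $N\ge1$ set
\[
\Lambda=-\sum_j\log|s_j|^2,\qquad\ell_N=\sum_j\log\big(N-\log|s_j|^2\big).
\]
Then $\log(1+\Lambda)\le\ell_N\le C_N(1+\log(1+\Lambda))$. For a smooth volume form $\Omega_X$ put $\Omega=e^\Lambda\Omega_X$. The form $\chi=\ddb\log\Omega$ extends smoothly to $X$ and represents $2\pi c_1(K_X+D)$.

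If $\theta$ is a K\"ahler form on $X$ and $c>0$, then for large $N$ the form $\omega_0=\theta-c\,\ddb\ell_N$ is a metric of \emph{Poincar\'e type}. It is complete on $M$, and its curvature, the function $\log(\omega_0^n/\Omega)+2\ell_N$, and the differences $\ell_N-\ell_{N'}$ are bounded together with all covariant derivatives \cite{Kob}. Also $\ell_N\in L^2(\omega_0^n)$.

By a theorem of Lott and Zhang \cite[Theorem 4.1]{LZ}, the flow from $\omega_0$ exists for as long as $\omega_0-t\Ric(\omega_0)+\ddb F$ is uniformly equivalent to $\omega_0$ for some $F$ which is bounded with all its derivatives. On compact time intervals the solution has bounded curvature and is uniformly equivalent to $\omega_0$. If $[\theta+t\chi]$ is a K\"ahler class, then by the above we can choose $F$ so that this form is a K\"ahler form on $X$ minus $(c+2t)\ddb\ell_{N'}$, with $N'$ large. So the flow exists as long as $[\theta+t\chi]$ is K\"ahler.

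We need a class of initial data which is reproduced at each singular time.

\begin{defn}
Let $Y$ be a normal projective variety, $B\subsetneq Y$ a closed algebraic subset containing its singular locus, and $A$ an ample $\mathbb Q$-line bundle with a Fubini--Study metric of curvature $\omega_Y$. A function $\varphi_0\in C^\infty(Y\setminus B)$ is \emph{admissible} if $\omega_Y+\ddb\varphi_0>0$, $\varphi_0\to-\infty$ at $B$, and
\[
\varphi_0\ge-C_0\log(-\psi),\qquad\text{where }\ \psi=\tfrac1k\log|\sigma|^2\le-2,
\]
for some $C_0>0$ and some non-zero section $\sigma$ of a multiple $kA$.
\end{defn}

\begin{prop}\label{prop:chamber}
Let $\varphi_0$ be admissible for $(Y,B,A)$. Let $\pi:X\to Y$ be a birational morphism which is an isomorphism over $Y\setminus B$, with $\pi(D)\subset B$. Suppose that $H(t)=\pi^*A+t(K_X+D)$ is ample for $t\in(0,T)$, where $T\le\infty$.
\begin{enumerate}[label=(\roman*)]
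\item There is a complete K\"ahler--Ricci flow $\omega(t)$ on $M\times(0,T)$ which extends smoothly to $(Y\setminus B)\times\{0\}$, with value $\omega_Y+\ddb\varphi_0$.
\item Suppose also that $T<\infty$ and $H(T)=\pi'^*A'$, where $A'$ is an ample $\mathbb Q$-line bundle on a normal projective variety $Y'$, and $\pi':X\to Y'$ is a birational morphism which is an isomorphism over the complement of $B'=\pi'(D)$. Then the flow extends smoothly to $(Y'\setminus B')\times\{T\}$. There it is complete, and equals $\omega_{Y'}+\ddb\varphi'$ with $\varphi'$ admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\theta_t=\pi^*\omega_Y+t\chi$. Fix $\delta\in(0,T)$ and choose $\Omega_X$ so that $\theta_\delta$ is K\"ahler. Fix $\ell=\ell_{N_0}$ such that $\omega_P=\theta_\delta-\delta\,\ddb\ell$ is of Poincar\'e type. We solve
\[
\dot\varphi=\log\frac{\omega^n}{\Omega},\qquad\omega=\theta_t+\ddb\varphi.
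\]
For small $\eps>0$, let $m_\eps$ be a smooth convex function with $m_\eps(x)=x$ for $x\ge-1/\eps$, which is constant near $-\infty$. Then $m_\eps(\varphi_0)$ is smooth and $\theta_0$-plurisubharmonic on $X$. We start the flow at time $\eps$ from
\[
\varphi=(1-\tfrac\eps\delta)\,m_\eps(\varphi_0)-\eps\ell,\qquad\omega=(1-\tfrac\eps\delta)\big(\theta_0+\ddb m_\eps(\varphi_0)\big)+\tfrac\eps\delta\,\omega_P.
\]
It exists on $[\eps,T)$. On compact subintervals
\begin{equation}\label{eq:asym}
\dot\varphi=-2\ell+O_\eps(1),\qquad\varphi=-(2t-\eps)\ell+O_\eps(1).
\end{equation}
We work on a bounded time interval, and all constants below are independent of $\eps$.

\medskip\noindent\emph{Step 1: bounds on the potential.}
By \eqref{eq:asym}, $\varphi+\frac t2\ell\to-\infty$ at $D$. At a spatial maximum of this function we have $\omega\le C\omega_P$, and so $\dot\varphi+\frac12\ell\le C$. Hence
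\begin{equation}\label{eq:upper}
\varphi\le C-\tfrac t2\,\ell.
\end{equation}

For the lower bound we use a barrier whose singularity weakens in time, as in \cite{GZ}. Let $\sigma$ and $\psi$ be as in the definition of admissibility, pulled back to $X$. By the \L ojasiewicz gradient inequality, $|\nabla\sigma|\ge c|\sigma|^{1-2\gamma}$ near the zeros of $\sigma$, for some $\gamma\in(0,\frac12)$. For a small multiple $v$ of $|\sigma|^{2\gamma}$, we have
\[
\tfrac12\theta_\delta+\ddb v\ge\tfrac14\theta_\delta+c|\sigma|^{2\gamma-2}\,i\nabla\sigma\wedge\overline{\nabla\sigma}.
\]
So $(\frac12\theta_\delta+\ddb v)^n\ge ce^{-\kappa\psi}\Omega_X$ for some $\kappa>0$. Fix $t_*\in(0,\delta/2]$, put $\nu=2C_0/t_*$, and for $t<t_*$ define
\[
\underline\varphi=-\nu(t_*-t)\log(N-\psi)-(\nu+2)t\,\ell_N+\tfrac t\delta v+n(t\log t-t)-C_1(1+t).
\]
We have $-\ddb\log(N-\psi)\ge-\theta_0/N$ and $\theta_t\ge\frac12\theta_0+\frac t\delta\theta_\delta$. So for $N$ large,
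\[
\theta_t+\ddb\underline\varphi\ge\tfrac t\delta\big(\tfrac12\theta_\delta-\delta(\nu+2)\ddb\ell_N\big)+\tfrac t\delta\big(\tfrac12\theta_\delta+\ddb v\big),
\]
where the first bracket is of Poincar\'e type. Therefore
\[
\log\frac{(\theta_t+\ddb\underline\varphi)^n}\Omega\ge n\log t+\max(-2\ell_N,\,-\kappa\psi-\Lambda)-C.
\]
This maximum is at least $\nu\log(N-\psi)-(\nu+2)\ell_N-C$. Indeed, where $-\kappa\psi\ge2\Lambda$ its second entry is at least $-\kappa\psi/2$, and elsewhere $\log(N-\psi)\le\ell_N+C$. Thus $\underline\varphi$ is a strict subsolution if $C_1$ is large.

For $\eps\le t_*/2$, admissibility gives $\underline\varphi\le\varphi$ at time $\eps$. By \eqref{eq:asym}, $\underline\varphi-\varphi\to-\infty$ at $D$ and at the zeros of $\sigma$. The maximum principle gives $\underline\varphi\le\varphi$, and hence $\varphi(t_*)\ge-C(1+\ell)$.

Now fix a small $t_0>0$. We have $\ddot\varphi=-R\le n/(t-\eps)$. Combining this with the bounds on $\varphi$ at the times $t_0/2$, $t_0$ and $2t_0$, we obtain
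\begin{equation}\label{eq:t0}
|\varphi|+|\dot\varphi|\le C(1+\ell)\ \text{ at }t=t_0,\qquad\dot\varphi\le C(1+\ell)\ \text{ for }t\ge t_0.
\end{equation}

\medskip\noindent\emph{Step 2: convergence.}
Fix $t_1\in(2t_0,T)$ and put $M'=M$. In case (ii) we also allow $t_1=T$, with $M'=X\setminus\pi'^{-1}(B')$. Let $p\in M'$. There are $\tau>t_1$ and a function $\Psi$, smooth near $p$, such that
\[
\theta_\tau+\ddb\Psi\ge c\,\omega_P,\qquad\Psi\le-2-c\Lambda.
\]
If $t_1<T$, we take $\tau<T$, and $\Psi$ equal to a smooth function minus a small multiple of $\Lambda+\ell$. If $t_1=T$, we use Tsuji's trick \cite{Tsu}. As $\pi'$ is an isomorphism near $p$, for large $k'$ the bundle $k'\pi'^*A'$ minus a fixed ample bundle has a section $\varsigma$ with $\varsigma(p)\ne0$. We then add the term $\frac1{k'}\log|\varsigma|^2$ to $\Psi$, and take $\tau$ close to $T$.

For $t\in[t_0,t_1)$ consider
\[
G:=\Psi-\varphi-(\tau-t)\dot\varphi-nt,\qquad\square G=-\tr_\omega(\theta_\tau+\ddb\Psi)\le-c\tr_\omega\omega_P.
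\]
By \eqref{eq:asym}, $G\to-\infty$ at the poles of $\Psi$, which include $D$. By \eqref{eq:t0}, $G\le C-c\Lambda$ at $t=t_0$. Thus $G\le C$.

The parabolic Schwarz lemma gives $\square\log\tr_\omega\omega_P\le C\tr_\omega\omega_P$. So for large $C_2$, the trace $\tr_\omega\omega_P$ is bounded at any interior maximum of $(t-t_0)\log\tr_\omega\omega_P+C_2G$. This function is therefore bounded above. Near $p$, the function $G$ is bounded below and $\omega^n$ is bounded above, by \eqref{eq:upper} and \eqref{eq:t0}. Hence $\omega$ is uniformly equivalent to $\omega_P$ near $p$ for $t\in[2t_0,t_1)$. The interior estimates of \cite{ShW} now bound all derivatives, at slightly later times and up to $t_1$.

As $t_0$, $t_1$ and $p$ were arbitrary, a subsequence converges as $\eps\to0$ to a smooth flow on $M\times(0,T)$. In case (ii) it extends smoothly to $(Y'\setminus B')\times\{T\}$.

The approximating flows are complete with bounded curvature, and their initial metrics converge locally smoothly on $Y\setminus B$. By pseudolocality in the form of \cite{Lu}, a curvature bound and a lower volume bound on an initial ball give a curvature bound on a smaller ball for a definite time. Shi's estimates with initial derivative bounds \cite[Theorem 3.29]{MT} then show that the limit is smooth up to $(Y\setminus B)\times\{0\}$, with initial potential $\varphi_0$.

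\medskip\noindent\emph{Step 3: completeness.}
Choose $u\in C^\infty(X)$ such that $\theta'=\theta_{t_1}+\ddb u$ is K\"ahler if $t_1<T$, and equals $\pi'^*\omega_{Y'}$ if $t_1=T$. On the approximating flows let
\[
f:=u-\varphi-(t_1-t)\dot\varphi-nt,\qquad\square f=-\tr_\omega\theta'\le0.
\]
Let $P$ be the heat operator of Section~\ref{sec:heat}, starting from time $t_0$. By \eqref{eq:asym}, $f$ is square-integrable over compact time intervals. So Lemma~\ref{lem:L2} and \eqref{eq:t0} give
\[
f\le C+C\,P\big(\log(1+\Lambda)\big).
\]
For large $C$, the function $C-G$ is a positive supersolution which exceeds $c(1+\Lambda)$ at time $t_0$. Applying Lemma~\ref{lem:mp}(i) to truncations, we find $cP(1+\Lambda)\le C-G$, and this is bounded at $p$. Now \eqref{eq:harnack} yields
\[
f(x,t)\le C\big(1+d_{g(t)}(p,x)^2\big),\qquad t\in[2t_0,t_1).
\]
Bound the distance by the length of a fixed path in $M'$, let $\eps\to0$ and $t\uparrow t_1$, and then minimise over paths. For the limit flow we obtain
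\begin{equation}\label{eq:complete}
-\varphi(x,t_1)\le C\big(1+d(p,x)^2\big),\qquad x\in M',
\end{equation}
where $d$ is the distance of $(M',\omega(t_1))$. If $t_1<T$, then $-\varphi(\cdot,t_1)$ is proper on $M$ by \eqref{eq:upper}, so $\omega(t_1)$ is complete. This proves (i).

If $t_1=T$, let $\varphi'=\varphi(\cdot,T)-u$. This function is $\theta'$-plurisubharmonic on $M'$ and bounded above, so it extends to a $\theta'$-plurisubharmonic function on $X$. By \eqref{eq:upper} the extension is $-\infty$ on $D$. The fibres of $\pi'$ are compact, and connected by Zariski's main theorem. Since $\theta'$ is pulled back from $Y'$, the maximum principle shows that $\varphi'$ is constant on each fibre. Hence $\varphi'=-\infty$ on all of $\pi'^{-1}(B')$. By upper semicontinuity, $\varphi'\to-\infty$ at $B'$. So \eqref{eq:complete} shows that $\omega(T)$ is complete.

\medskip\noindent\emph{Step 4: admissibility.}
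It remains to bound $\varphi'$ from below. Take $t_1=T$ and $\lambda\in(0,1]$. On the approximating flows, $\lambda G+(1-\lambda)f$ is a subsolution which tends to $-\infty$ at the poles of $\Psi$. At time $t_0$ it is at most
\[
C(1+\ell)-c\lambda\Lambda\le C\big(1+\log\tfrac1\lambda\big),
\]
so the latter bound holds for all $t\in[t_0,T)$. Pass to the limit at $t=T$, and use $\dot\varphi\le C(1+\ell)\le-C\Psi$. This gives
\[
\varphi'\ge C\lambda\Psi-C\big(1+\log\tfrac1\lambda\big).
\]
Choosing $\lambda=-1/\Psi$ at each point, we obtain $\varphi'\ge-C\log(-\Psi)$. Finally, choose a non-zero section $\sigma'$ of a multiple $k''A'$ which vanishes on the image of the poles of $\Psi$, scaled so that $\psi'=\frac1{k''}\log|\sigma'|^2\le-2$. Then $-\Psi\le-C\psi'$, and $\varphi'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mmp}]
At time $T_0$ take $(Y,B,A)=(X_1,D_1,H_1(T_0))$. The potential of a Poincar\'e type metric in this class is admissible. Apply Proposition~\ref{prop:chamber} on the intervals $(T_{j-1},T_j)$ in succession, using the admissible potential obtained at each $T_j$ as the next initial value.

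Form $\M$ by gluing the products $(X_j\setminus D_j)\times(T_{j-1},T_j)$ and $(Y_j\setminus B_j)\times(T_{j-1},T_{j+1})$ along the natural open inclusions. Points at different times are separated by $\ft$, and each slice lies in one of these products, so $\M$ is Hausdorff. The flows on the two sides of $T_j$ are smooth up to $(Y_j\setminus B_j)\times\{T_j\}$ and agree there. By the equation, all their time derivatives agree too. We therefore have a smooth K\"ahler--Ricci flow spacetime, and all of its slices are complete.

Over $Y_j\setminus B_j$, hypothesis (i) identifies $H_j$ with $H_{j+1}$, so these glue to a $\mathbb Q$-line bundle $H$ on $\M$. The potentials define metrics of curvature $\omega(t)$ on $H+tK$, which agree at each $T_j$ once the identifications are normalised. Together with the metric induced by $\omega^n$ on $K$, they give a metric on $H$ with local weights $\varphi-t\dot\varphi$, where $\varphi$ is a local potential as in \eqref{eq:pot}. As in Section~\ref{sec:sections}, $\Xi_0$ is then the curvature form of a connection on $H$. Hence a multiple of $[\Xi_0]$ is integral, and $\M$ is polarised.
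\end{proof}

\end{document}
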